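\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\z{\zeta}
\def\n{\eta}
\def\th{\vartheta}
\def\ph{\varphi}
\def\o{\omega}
\def\G{\Gamma}
\def\D{\Delta}
\def\L{\Lambda}
\def\O{\Omega}
\def\sM{\mathsf{M}}
\def\cF{\mathcal{F}}
\def\HE{\mathcal{E}}
\def\sP{\mathscr{P}_\Theta}
\def\1{\mathbf{1}}
\def\out{{\overline{\omega}}}
\def\Gb{\overline{\Gamma}}
\def\Ocr{\Omega_{\mathrm{cr}}}
\def\bsub{\Subset\RR^d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

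\title{\bfseries An elementary existence proof for Gibbsian point
processes with geometry-dependent interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short, self-contained proof of the existence theorems of Dereudre,
Drouilhet and Georgii for stationary Gibbs processes with hyperedge
interactions. Specific entropy and the compactness of its level sets are
replaced by one application of Jensen's inequality. The argument also shows
that the hypothesis of uniform confinement can be dropped.
\end{abstract}

\section{Introduction}

In many models of stochastic geometry, the configuration itself decides which
of its points interact. The energy may be carried by the edges of the Delaunay
graph, by the Voronoi cells, or by clusters of nearest neighbors. The range of
such an interaction is unbounded, and the removal of a point can turn an
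allowed configuration into a forbidden one. After earlier work on particular
models, such as \cite{BBD}, Dereudre, Drouilhet and Georgii \cite{DDG} showed
that a stationary Gibbs process exists for every hyperedge potential that
satisfies a range condition, stability and upper regularity. Their theorem has
since been applied, for example, to Delaunay Potts models \cite{AE} and to
Laguerre tessellations \cite{JS}.

The proof in \cite{DDG} follows the entropy method of \cite{GH}, as do the
simpler treatment of finite range interactions in \cite{D19} and the later
existence results \cite{DV,RZ}. A finite-volume Gibbs distribution is repeated
independently throughout space and shifted at random, and the specific entropy
of the resulting field is computed and estimated. A limit is supplied by the
compactness of the entropy level sets, see \cite[Prop.~2.6]{GZ} and
\cite[Lemma~3.4]{G94}, and lower semicontinuity shows that this limit is not
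the empty process. For the Gibbs property one passes to a second sequence of
measures, which has the same limit by \cite[Lemma~5.7]{GZ}.

None of these steps is needed here. We start from a pointwise bound: relative
to a Poisson process of suitable intensity $u$, the Gibbs distribution in a
large box of volume $v$ has density at most $e^{\kappa v}$, where $\kappa<u$.
Jensen's inequality turns this into the estimate \eqref{eq:key} for spatial
averages. Three choices of test function in that estimate show that a
generalized limit of the averages is $\sigma$-additive, has finite intensity,
and is not the empty process. Only one sequence of measures occurs, and in any
given region its members eventually satisfy the equilibrium equations exactly.
The range of the interaction is controlled by a pigeonhole argument. Since
this argument applies to the boundary condition too, it makes hypothesis (U1)
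of \cite{DDG} redundant. Apart from elementary properties of the Poisson
process, we use only the Hahn--Banach theorem, Kolmogorov's extension theorem,
and two textbook facts on measurability.

Several ingredients come from earlier work. From \cite{DDG} we keep the
periodic boundary condition, the cell-by-cell estimate of the partition
function, the idea of screening a region by well-filled blocks, and the final
conditioning on non-empty configurations. The absorption of the stability
constant into the Poisson intensity can be found in \cite{DV}. Averaging over
the offset of a grid of blocks is a standard device in large deviation theory.
The extraction of the limit is a form of the local equicontinuity argument of
\cite[Chapter~4]{G88}; compare also \cite{Betsch}. Everything that we need of
these ideas is proved below.

Section~2 recalls the setting, Section~3 states the hypotheses and theorems,
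and Section~4 gives the proofs. Measurability is dealt with in an appendix.
For examples we refer to \cite[Section~4]{DDG}.

\section{Preliminaries}

The definitions in this section are those of \cite{DDG}.

\subsection{Configurations and hyperedge potentials}

We write $\L\bsub$ for a bounded Borel set of Lebesgue measure $|\L|>0$, and
put $\L^r=\{x:\dist(x,\L)\le r\}$. Let $\O$ be the set of locally finite
subsets of $\RR^d$, $\O_f$ the set of finite ones, and $\O_\L$ the set of those
contained in $\L$. For $\o\in\O$ let $\o_\L=\o\cap\L$, $N_\L(\o)=\#\o_\L$ and
$\th_x\o=\o-x$. The variables $N_\L$ generate the $\sigma$-algebra $\cF$. The
Poisson process of intensity $z>0$ is denoted by $\Pi^z$, and its projection
to $\O_\L$ by $\Pi^z_\L$. The class $\sP$ consists of the probability measures
on $(\O,\cF)$ that are invariant under all $\th_x$ and have finite intensity.
Integrals are written as $P(f)$.

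\begin{defi}
A \emph{hypergraph structure} is a measurable set $\HE\subset\O_f\times\O$ of
pairs $(\n,\o)$ with $\emptyset\ne\n\subset\o$. The members of
$\HE(\o)=\{\n:(\n,\o)\in\HE\}$ are the \emph{hyperedges} of
$\o$.\footnote{That hyperedges are non-empty is implicit in \cite{DDG}, where
each has a center of gravity.} A \emph{hyperedge potential} is a measurable
map $\ph:\HE\to\RR\cup\{\infty\}$, extended by $0$ outside $\HE$. A set
$\D\bsub$ is a \emph{horizon} of $(\n,\o)\in\HE$ if every $\o'\in\O$ with
$\o'_\D=\o_\D$ satisfies $(\n,\o')\in\HE$ and $\ph(\n,\o')=\ph(\n,\o)$.
\end{defi}

Throughout, $\HE$ and $\ph$ are invariant under the maps
$(\n,\o)\mapsto(\th_x\n,\th_x\o)$, and every $(\n,\o)\in\HE$ has a horizon.
The choice $\o'=\o_\D$ shows that a horizon of $(\n,\o)$ contains $\n$.

\subsection{Gibbs measures}

Fix an activity $z>0$. The hyperedges of $\o$ that can be influenced from
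$\L\bsub$ form the set
\begin{equation}\label{eq:EL}
\HE_\L(\o)=\big\{\n\in\HE(\o):\ph(\n,\z\cup\o_{\L^c})\ne\ph(\n,\o)
\text{ for some }\z\in\O_\L\big\}.
\end{equation}
The Hamiltonian and the partition function with boundary condition $\o$ are
\[
H_{\L,\o}(\z)=\sum_{\n\in\HE_\L(\z\cup\o_{\L^c})}\ph(\n,\z\cup\o_{\L^c}),
\qquad Z_{\L,\o}=\Pi^z_\L\big(e^{-H_{\L,\o}}\big).
\]
One calls $\o$ \emph{admissible} for $\L$ if the negative terms of this series
have a finite sum for $\Pi_\L^z$-almost all $\z$, and $0<Z_{\L,\o}<\infty$.
The Gibbs distribution $G_{\L,\o}$ is then given by
\[
G_{\L,\o}(f)=Z_{\L,\o}^{-1}\int f(\z\cup\o_{\L^c})\,
e^{-H_{\L,\o}(\z)}\,\Pi^z_\L(d\z).
\]
For all other $\o$ we set $G_{\L,\o}=0$. We write $G_\L f$ for the function
$\o\mapsto G_{\L,\o}(f)$.

\begin{defi}
A probability measure $P$ on $(\O,\cF)$ is a \emph{Gibbs measure} for $\HE$,
$\ph$ and $z$ if, for each $\L\bsub$, $P$-almost every $\o$ is admissible for
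$\L$ and
\begin{equation}\label{eq:DLR}
P(f)=P(G_\L f)\quad\text{for all measurable }f\ge0.
\end{equation}
\end{defi}

By our convention on $G_{\L,\o}$, almost sure admissibility is just the case
$f=1$ of \eqref{eq:DLR}. Because of the quantifier in \eqref{eq:EL}, the
functions above need only be universally measurable; see the appendix. From
now on, ``measurable'' has this meaning, and measures are identified with
their completions. A function $f$ \emph{lives on} $\L$ if $f(\o)=f(\o_\L)$ for
all $\o$. It is \emph{local} if it is bounded and measurable and lives on some
$\L\bsub$.

\section{Hypotheses and results}

The hypotheses carry the same labels as in \cite{DDG}. The first allows large
horizons only where the configuration is sparse.

\begin{itemize}
\item[\bf(R)] \emph{Range condition.} There are integers $\ell_R\ge1$,
$n_R\ge0$ and a number $\delta_R<\infty$ such that each $(\n,\o)\in\HE$ has a
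horizon $\D$ with the following property. Any two points of $\D$ lie in a
connected set $\bar B_1\cup\dots\cup\bar B_\ell$, where $\ell\le\ell_R$ and
each $B_i$ is an open ball with $\diam B_i\le\delta_R$ or
$N_{B_i}(\o)\le n_R$.
\end{itemize}

A configuration $\o$ \emph{confines the range of $\ph$ from $\L$}, in symbols
$\o\in\Ocr^\L$, if there is an $r\ge0$ such that
\[
\ph(\n,\z\cup\o'_{\L^c})=\ph(\n,\z\cup\o_{\L^c})
\]
for all $\z\in\O_\L$, all $\n\in\HE_\L(\z\cup\o_{\L^c})$, and all $\o'$ that
agree with $\o$ on $\L^r\setminus\L$. Let $r_{\L,\o}$ be the infimum of these
$r$, and $\partial_\L\o=\o\cap(\L^{r_{\L,\o}}\setminus\L)$.

\begin{itemize}
\item[\bf(S)] \emph{Stability.} There is a constant $c_S\ge0$ with
$H_{\L,\o}(\z)\ge-c_S\,\#(\z\cup\partial_\L\o)$ whenever $\L\bsub$,
$\z\in\O_\L$ and $\o\in\Ocr^\L$.
\end{itemize}

The remaining hypotheses concern a class of configurations of moderate energy.
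An invertible $d\times d$ matrix $\sM$ divides $\RR^d$ into the \emph{cells}
$C(k)=\sM\big(k+[-\frac12,\frac12)^d\big)$, $k\in\ZZ^d$. Put $C=C(0)$ and
$\hat\n=\{k:\n\cap C(k)\ne\emptyset\}$. For a measurable set
$\G\subset\O_C\setminus\{\emptyset\}$, the \emph{pseudo-periodic}
configurations are the members of
\[
\Gb=\big\{\o\in\O:\th_{\sM k}(\o_{C(k)})\in\G\text{ for all }k\in\ZZ^d\big\}.
\]

\begin{itemize}
\item[(U1)] \emph{Uniform confinement.} $\Gb\subset\Ocr^\L$ for all $\L\bsub$,
and $r_{\L,\o}$ is bounded uniformly in $\L\bsub$ and $\o\in\Gb$.
\item[(U2)] \emph{Uniform summability.} With $\ph^+=\max(\ph,0)$,
\[
c_\G^+:=\sup_{\o\in\Gb}\ \sum_{\n\in\HE(\o):\,0\in\hat\n}
\frac{\ph^+(\n,\o)}{\#\hat\n}<\infty.
\]
\item[(U3)] \emph{Strong non-rigidity.} $e^{z|C|}\,\Pi^z_C(\G)>e^{c_\G}$,
where $c_\G$ is the same supremum with $\ph$ instead of $\ph^+$.
\end{itemize}

Upper regularity, hypothesis {\bf(U)} of \cite{DDG}, asks for $\sM$ and $\G$
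that satisfy all three conditions. The first one turns out to be automatic, as
we will see after Proposition~\ref{prop:screen}.

\begin{prop}\label{prop:U1}
Condition {\bf(R)} implies {\rm(U1)} for every choice of $\sM$ and $\G$.
\end{prop}

Here is the main theorem of \cite{DDG}, with (U1) omitted.

\begin{theorem}\label{th1}
Suppose that {\bf(S)} and {\bf(R)} hold, and that some $\sM$ and $\G$ satisfy
{\rm(U2)} and {\rm(U3)}. Then $\sP$ contains a Gibbs measure for $\HE$, $\ph$
and $z$.
\end{theorem}

The second theorem of \cite{DDG} trades (U3) for the following two conditions.

\begin{itemize}
\item[(\^U1)] \emph{Lower density bound.} There are $a,b>0$ such that
$\#\z\ge a|\L|-b$ for all $\L\bsub$, $\z\in\O_\L$ and $\o\in\Gb$ with
$H_{\L,\o}(\z)<\infty$.
\item[(\^U3)] \emph{Weak non-rigidity.} $\Pi^z_C(\G)>0$.
\end{itemize}

\begin{theorem}\label{th2}
Theorem~\ref{th1} remains true when {\rm(U3)} is replaced by {\rm(\^U1)} and
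{\rm(\^U3)}.
\end{theorem}

\begin{remark}\emph{The role of non-rigidity.}
The two theorems will be proved together. Conditions (U3) and (\^U1) are two
ways of securing the strict inequality $\kappa<u$ in
Proposition~\ref{prop:poisson}, and are not used afterwards.
\end{remark}

\begin{remark}\emph{Relation to the entropy method.}
By the variational formula for relative entropy, an estimate of the form
\eqref{eq:key} is dual to a bound on local entropies. In \cite{DV}, such an
estimate is deduced from the specific entropy in order to control intensities.
The point here is that \eqref{eq:key} can be obtained directly, for measures
that are not stationary, and that the construction of the limit needs no other
estimate.
\end{remark}

\section{Proofs of the theorems}

We first record the consistency of the Gibbs distributions. The case of finite
sums is all we need.

\begin{lem}\label{lem:cons}
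Let $\L\subset\D\bsub$, let $\out$ be admissible for $\D$, and suppose that
$\HE_\D(\o)$ is finite whenever $\o=\out$ on $\D^c$. Then
$G_{\D,\out}(f)=G_{\D,\out}(G_\L f)$ for all measurable $f\ge0$.
\end{lem}

\begin{proof}
Let $\o=\z\cup\xi\cup\out_{\D^c}$ with $\z\in\O_\L$ and
$\xi\in\O_{\D\setminus\L}$. By \eqref{eq:EL}, $\HE_\L(\o)\subset\HE_\D(\o)$.
Moreover, if $\n\in\HE_\D(\o)\setminus\HE_\L(\o)$ has non-zero potential, then
it keeps this potential and stays in this difference set when $\z$ is changed.
Hence
\[
H_{\D,\out}(\z\cup\xi)=H_{\L,\o}(\z)+W(\xi)
\]
with $W(\xi)\in\RR\cup\{\infty\}$ not depending on $\z$. As
$\Pi^z_\D=\Pi^z_\L\otimes\Pi^z_{\D\setminus\L}$, the law of $\xi$ under
$G_{\D,\out}$ has the density $e^{-W(\xi)}Z_{\L,\o}/Z_{\D,\out}$. A
probability density is almost surely positive and finite under its own law.
So $\o$ is almost surely admissible for $\L$, and the conditional density of
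$\z$ given $\xi$ is $e^{-H_{\L,\o}}/Z_{\L,\o}$.
\end{proof}

Next we control the range. Let $Q_m=3^mC$, and call its translates $3^mC(k)$,
$k\in\ZZ^d$, the \emph{$m$-blocks}. For $m\le n$, each $n$-block is a disjoint
union of $m$-blocks. Put
\[
\rho_m=3\diam Q_m,\qquad r_m=(\ell_R+1)\rho_m.
\]
Every open ball of diameter $\rho_m$ contains an $m$-block, namely the one in
which its center lies. Fix $m_0$ with $\rho_{m_0}>\delta_R$ and
$3^{m_0d}>n_R$. For $\L\bsub$ and $m\ge m_0$ let
\[
A_{\L,m}=\big\{\o:N_Q(\o)>n_R\text{ for each $m$-block }
Q\subset\L^{2r_m}\setminus\L\big\}.
\]
This event depends only on the points in the shell $\L^{2r_m}\setminus\L$. The
shell contains a ball of diameter $\rho_m$, and a pseudo-periodic
configuration has a point in every cell. Therefore
\begin{equation}\label{eq:A}
\emptyset\notin A_{\L,m}\quad\text{and}\quad\Gb\subset A_{\L,m}.
\end{equation}

\begin{prop}\label{prop:screen}
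Assume {\bf(R)}. Let $\o\in A_{\L,m}$, and let $\o'=\o$ on $\L^{2r_m}$. Then
$\HE_\L(\o')=\HE_\L(\o)$, and each $\n$ in this set satisfies
$\n\subset\L^{r_m}$ and $\ph(\n,\o')=\ph(\n,\o)$.
\end{prop}

\begin{proof}
Write $\rho=\rho_m$, $r=r_m$ and $A=A_{\L,m}$. Let $(\n,\o)\in\HE$ with
$\o\in A$, and let $\D$ be a horizon as in {\bf(R)}. We claim that, for
$0\le s\le r$,
\begin{equation}\label{eq:hor}
\D\cap\L^s\ne\emptyset\quad\Longrightarrow\quad\D\subset\L^{s+r}.
\end{equation}
Otherwise one of the connected sets in {\bf(R)} joins $\L^s$ to the complement
of $\L^{s+r}$. It then contains points $x_1,\dots,x_{\ell_R+1}$ with
$\dist(x_i,\L)=s+i\rho$. Two of them, $x_i$ and $x_j$ with $i<j$, lie in the
closure of the same ball $B$, so that $\diam B\ge\rho>\delta_R$. Contracting
$B$ towards $x_i$ gives an open ball $B'\subset B$ of diameter $\rho$ whose
points are at distance less than $\rho$ from $x_i$. Thus
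$B'\subset\L^{2r}\setminus\L$. Since $B'$ contains an $m$-block,
$N_B(\o)>n_R$. So $B$ violates both alternatives in {\bf(R)}, which proves
\eqref{eq:hor}.

If $\n\in\HE_\L(\o)$, then $\D$ meets $\L$ by \eqref{eq:EL}, and the case
$s=0$ gives $\n\subset\D\subset\L^r$. The same holds for $\HE_\L(\o')$,
because $\o'\in A$.

Now let $\n\subset\L^r$. If $\n$ is a hyperedge of one of $\o$ and $\o'$, the
case $s=r$ provides a horizon inside $\L^{2r}$. Hence $\n$ is a hyperedge of
both or of neither, and $\ph(\n,\o)=\ph(\n,\o')$. This applies equally to the
pair $\z\cup\o_{\L^c},\ \z\cup\o'_{\L^c}\in A$, for any $\z\in\O_\L$. By
\eqref{eq:EL}, $\n\in\HE_\L(\o)$ if and only if $\n\in\HE_\L(\o')$.
\end{proof}

Applying the proposition to the configurations $\z\cup\o_{\L^c}$, we see that
for $\o\in A_{\L,m}$ the Hamiltonian $H_{\L,\o}(\z)$ is a finite sum which
depends on $\o$ only through the shell, and that $\o\in\Ocr^\L$ with
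$r_{\L,\o}\le2r_m$. In view of \eqref{eq:A}, the case $m=m_0$ proves
Proposition~\ref{prop:U1}.

\medskip
From now on we assume the hypotheses of Theorem~\ref{th1} or of
Theorem~\ref{th2}. In both cases $\Pi^z_C(\G)>0$. Let $\out\in\Gb$ repeat one
fixed member of $\G$ in all cells, and put
\[
\L_n=(3^n+2n)\,C,\qquad v_n=|\L_n|,\qquad G_n=G_{\L_n,\out}.
\]
The box $\L_n$ is a union of cells. It consists of $Q_n$ and a margin that is
$n$ cells wide, so that $v_n/|Q_n|\to1$ and
\begin{equation}\label{eq:margin}
Q_m+Q_n\subset\L_n\quad\text{when }2n\ge3^m.
\end{equation}

\begin{prop}\label{prop:poisson}
There exist $u>0$ and $\kappa<u$ such that, for all large $n$, $\out$ is
admissible for $\L_n$ and
\begin{equation}\label{eq:dom}
G_n(g)\le e^{\kappa|Q_n|}\,\Pi^u(g)
\quad\text{for all measurable $g\ge0$ living on }\L_n.
\end{equation}
\end{prop}

\begin{proof}
Write $H_n=H_{\L_n,\out}$, $Z_n=Z_{\L_n,\out}$ and $r=r_{m_0}$. Only $o(v_n)$
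cells meet $\L_n^{2r}\setminus\L_n$. All error terms below are uniform in
$\z\in\O_{\L_n}$.

Suppose first that $\o=\z\cup\out_{\L_n^c}$ belongs to $\Gb$, and distribute
the energy over the cells:
\[
H_n(\z)=\sum_{k\in\ZZ^d}\ \sum_{\n\in\HE_{\L_n}(\o):\,k\in\hat\n}
\frac{\ph(\n,\o)}{\#\hat\n}.
\]
By Proposition~\ref{prop:screen} there are finitely many terms, and only cells
meeting $\L_n^r$ contribute. A hyperedge of non-zero potential that meets
$\L_n$ belongs to $\HE_{\L_n}(\o)$, since emptying $\L_n$ destroys it. For
$C(k)\subset\L_n$, the inner sum is therefore one of the sums defining $c_\G$,
by shift invariance. So it is at most $c_\G$; in particular
$-\infty<c_\G\le c_\G^+$. The other inner sums are at most $c_\G^+$. By (U2),
$H_n(\z)\le c_\G v_n/|C|+o(v_n)$. The $\z$ under consideration have
$\Pi^z_{\L_n}$-probability $\Pi_C^z(\G)^{v_n/|C|}$, whence
\begin{equation}\label{eq:Z}
Z_n\ge e^{(p-z)v_n-o(v_n)},\qquad\text{where }
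p=z+\big(\ln\Pi^z_C(\G)-c_\G\big)/|C|.
\end{equation}

For arbitrary $\z$, stability and the bound $r_{\L_n,\out}\le2r$ give
$H_n(\z)\ge-c_S\#\z-o(v_n)$. We deduce that there are constants $c$ and $q$
with
\begin{equation}\label{eq:H}
H_n(\z)\ge-c\,\#\z+q\,v_n-o(v_n)\quad\text{and}\quad p+q>0.
\end{equation}
Indeed, (U3) says that $p>0$, so under (U3) we take $c=c_S$ and $q=0$. Under
(\^U1), either $H_n(\z)=\infty$ or $av_n-b-\#\z\le0$, so we can take $c=c_S+s$
and $q=sa$ with $s>0$ large.

By \eqref{eq:Z} and \eqref{eq:H}, $0<Z_n<\infty$, and thus $\out$ is
admissible. Let $u=ze^c$. Relative to $\Pi^u_{\L_n}$, the projection of $G_n$
to $\O_{\L_n}$ has the density
\[
Z_n^{-1}\exp\big(-H_n(\z)-c\,\#\z+(u-z)v_n\big)\le e^{(u-p-q)v_n+o(v_n)}.
\]
Hence any $\kappa$ with $u-p-q<\kappa<u$ will do.
\end{proof}

We now view $G_n$ from a uniformly distributed point of $Q_n$. That is, for
large $n$ we define
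\[
P_n(f)=\frac1{|Q_n|}\int_{Q_n}G_n(f\circ\th_x)\,dx.
\]
By the Hahn--Banach theorem, there is a linear functional $\Lim$ on the bounded
real sequences with $\liminf\le\Lim\le\limsup$. The next proposition is the
heart of the proof. It uses nothing about $G_n$ except \eqref{eq:dom}.

\begin{prop}\label{prop:limit}
There exists $\hat P\in\sP$ with $\hat P(\{\emptyset\})<1$ such that
$\hat P(f)=\Lim P_n(f)$ for all local $f$.
\end{prop}

\begin{proof}
Let $f$ be a local function living on $Q_m$, and let $n$ be large. Write $Q_n$
as the disjoint union of the $m$-blocks $Q_m+t$, $t\in T$, where
$\#T=|Q_n|/|Q_m|$. For fixed $y\in Q_m$, the functions $f\circ\th_{y+t}$ live
on the disjoint sets $Q_m+y+t$, which lie in $\L_n$ by \eqref{eq:margin}.
Under $\Pi^u$ they are independent copies of $f$. Jensen's inequality and
\eqref{eq:dom} thus give
\[
\sum_{t\in T}G_n(f\circ\th_{y+t})
\le\ln G_n\Big(\prod_{t\in T}e^{f\circ\th_{y+t}}\Big)
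\le\kappa|Q_n|+\#T\,\ln\Pi^u(e^f).
\]
Dividing by $\#T$ and averaging over $y\in Q_m$, we obtain
\begin{equation}\label{eq:key}
P_n(f)\le\kappa|Q_m|+\ln\Pi^u(e^f).
\end{equation}
The same bound then holds for $L(f):=\Lim P_n(f)$, which is a positive linear
functional on the local functions with $L(1)=1$.

\emph{$\sigma$-additivity.} Let $F_j$ be events in $\cF$ that depend only on
$\o_{Q_m}$ and decrease to the empty event. The choice $f=s\1_{F_j}$ gives
$\lim_jL(\1_{F_j})\le\kappa|Q_m|/s$ for every $s>0$, so this limit is zero.
Thus $L$ defines consistent probability measures on the spaces $\O_{Q_m}$.
Since $\O$ is the product of the standard Borel spaces $\O_{C(k)}$,
Kolmogorov's theorem extends them to a probability measure $\hat P$. By
positivity, $L(f)=\hat P(f)$ for all local $f$; see Claim~\ref{cl:local}.

\emph{Stationarity.} For local $f$ and $y\in\RR^d$,
\[
|P_n(f\circ\th_y)-P_n(f)|\le\|f\|_\infty\,
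|Q_n\bigtriangleup(Q_n+y)|\big/|Q_n|\longrightarrow0.
\]

\emph{Finite intensity.} Take $m=0$ and $f=\min(N_C,s)$, and let $s\to\infty$.
This gives $\hat P(N_C)\le\kappa|C|+(e-1)u|C|$.

\emph{Non-degeneracy.} Take $m=0$ and $f=-s\1_{\{N_C>0\}}$. Then
\[
-s\,\hat P(N_C>0)\le\kappa|C|+\ln\big(e^{-u|C|}+e^{-s}\big).
\]
As $\kappa<u$, the right-hand side is negative for large $s$. Hence
$\hat P(N_C>0)>0$.
\end{proof}

The event $\{\emptyset\}$ is shift-invariant, so the conditional measure
$P=\hat P(\,\cdot\,|\,\o\ne\emptyset)$ also belongs to $\sP$. The following
proposition therefore completes the proof of both theorems.

\begin{prop}
$P$ is a Gibbs measure for $\HE$, $\ph$ and $z$.
\end{prop}

\begin{proof}
Fix $\L\bsub$. For large $n$, \eqref{eq:margin} shows that $\L+x\subset\L_n$
for all $x\in Q_n$. Lemma~\ref{lem:cons} applies to this pair of regions by
Propositions~\ref{prop:screen} and~\ref{prop:poisson}. Together with shift
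invariance it yields, for measurable $g\ge0$,
\[
G_n(g\circ\th_x)=G_n\big(G_{\L+x}(g\circ\th_x)\big)
=G_n\big((G_\L g)\circ\th_x\big).
\]
Averaging over $x$, we get $P_n(g)=P_n(G_\L g)$.

Now let $g=\1_{A_{\L,m}}f$, where $f\ge0$ is local and $m\ge m_0$. Then
$G_\L g=\1_{A_{\L,m}}G_\L f$, and this function is local by
Proposition~\ref{prop:screen}. Hence $\hat P(g)=\hat P(G_\L g)$. Both
integrands vanish at the empty configuration by \eqref{eq:A}, so
\begin{equation}\label{eq:DLRm}
P\big(\1_{A_{\L,m}}f\big)=P\big(\1_{A_{\L,m}}G_\L f\big).
\end{equation}

It remains to let $m\to\infty$. The set $\L^{2r_m}$ has diameter $O(3^m)$, so
the number of $m$-blocks in it is bounded by a constant $K$. By stationarity,
\[
1-P(A_{\L,m})\le K\,P(N_{Q_m}\le n_R)\longrightarrow K\,P(F),
\qquad F=\{\o:\#\o\le n_R\}.
\]
Since $F$ is shift-invariant,
$3^{md}P(\1_FN_{C(k)})=P(\1_FN_{Q_m})\le n_R$ for all $m$ and $k$. So almost
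every $\o\in F$ is empty, and $P(F)=0$. Thus \eqref{eq:DLRm} gives
$P(f)=P(G_\L f)$ for all local $f\ge0$. Both sides are integrals of $f$ against
finite measures, and the local events in $\cF$ form a generating algebra. This
proves \eqref{eq:DLR}, and with it the almost sure admissibility.
\end{proof}

\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{1}
\section*{Appendix: Measurability}

Two standard facts are used. First, $\O$ and the $\O_\L$ are standard Borel
spaces, and the points of a configuration can be enumerated by Borel maps
\cite[Chapter~1]{Kall}. Second, the projection of a Borel subset of a product
of two standard Borel spaces onto either factor is universally measurable
\cite[Prop.~8.4.4]{Cohn}.

A function is universally measurable if and only if, for each probability
measure $\mu$, it lies between two Borel functions that agree $\mu$-almost
everywhere. Taking for $\mu$ an image measure or a product measure, one sees
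that this property is preserved when a Borel map is substituted for the
argument or when one variable is integrated out, and that Fubini's theorem
remains valid.

\begin{claim}
The set of admissible configurations is universally measurable, and so is
$G_\L f$ for each universally measurable $f\ge0$.
\end{claim}

\noindent
Let $\n_1(\o),\n_2(\o),\dots$ list the non-empty finite subsets of $\o$ in a
Borel way and without repetition, padded with $\emptyset$ if $\o$ is finite.
By \eqref{eq:EL}, the set $E_j=\{\o:\n_j(\o)\in\HE_\L(\o)\}$ is the projection
of a Borel subset of $\O\times\O_\L$. The functions
$\sum_j\1_{E_j}(\o)\,\ph^\pm(\n_j(\o),\o)$ are therefore universally
measurable. Evaluated at $\z\cup\o_{\L^c}$, they give the positive and the
negative contribution to $H_{\L,\o}(\z)$. The claim follows by integration
over $\z$.

\begin{claim}\label{cl:local}
Let $L$ be a positive linear functional on the local functions and $\hat P$ a
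probability measure with $L(\1_F)=\hat P(F)$ for all local $F\in\cF$. Then
$L(f)=\hat P(f)$ for all local $f$.
\end{claim}

\noindent
A local Borel function is a uniform limit of local simple Borel functions,
which settles this case. If $f$ is any local function, living on $\L$, enclose
it between bounded Borel functions on $\O_\L$ that agree almost everywhere for
the projection of $\hat P$. This gives local Borel functions $f_1\le f\le f_2$
with $\hat P(f_1)=\hat P(f_2)$, and both $L(f)$ and $\hat P(f)$ equal this
number.

\end{document}
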